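\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath,cite}

\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newenvironment{Definition}{\par\bigskip\noindent{\bf Definition.}}{\par\bigskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Closed Gaps and the Basis Property of Root Functions for Hill's Equation
With a Complex Trigonometric Polynomial Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The periodic and antiperiodic problems on the least period of a complex trigonometric
polynomial potential with frequencies of both signs are considered. It is proved that for
each problem either almost all eigenvalues are simple, or all but finitely many of them have
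two independent eigenfunctions. The second case is characterized by a Darboux transformation
between the potential and its shift by half a period. Logarithmic asymptotics of the gaps and
of the spectral projections are found. The basis problem for root functions is solved whenever
the two extreme terms of the potential differ in degree or in modulus. In particular, the
problem of Djakov and Mityagin on potentials with two exponential terms is settled.
\end{abstract}
\frenchspacing

The subject of this paper is the behaviour of large eigenvalues of the problems
\begin{gather}
\label{Hill}
-y''(x)+v(x)y(x)=\lambda y(x),\\
\label{BC}
y(2\pi)=\pm y(0),\qquad y'(2\pi)=\pm y'(0).
\end{gather}
The upper signs give the periodic problem and the lower signs the antiperiodic one. The
potential is a trigonometric polynomial with complex coefficients:
$$
v(x)=\sum_{m=-R}^{S}v_me^{imx},\qquad R,S\geqslant1,\quad v_{-R}\,v_S\ne0 .
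$$
We assume that $2\pi$ is the least period of $v$; the general case reduces to this one by
scaling (see Example 1). Potentials with frequencies of one sign only are left aside, since
their eigenvalues are those of a constant potential \cite{Gasymov}.

Apart from finitely many, the eigenvalues come in pairs $\lambda_n^\pm\sim n^2/4$. The index $n$
is even for the periodic problem and odd for the antiperiodic one. We put
$\gamma_n=|\lambda_n^+-\lambda_n^-|$; for real $v$ this is the length of the $n$-th spectral gap.
Two classical questions arise. The {\it coexistence problem} asks for which $n$ there are two
independent eigenfunctions. The {\it basis problem} asks whether $L_2(0,2\pi)$ has a basis
consisting of root functions.

Ince \cite{Ince} proved that coexistence never occurs for the Mathieu potential; the size of
its gaps is studied in \cite{AS,Anahtarci}. For special values of the parameters in
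$a\cos x+b\cos2x$, every second gap is closed from some point on \cite{MW,DM07,HV}. For a general
real trigonometric polynomial the closest result is due to Grigis \cite{Grigis}. By the complex
WKB method he expressed $\gamma_n$ through a sum of contributions of turning points, each known
up to a small relative error. Such a formula gives no lower bound when the contributions cancel.

The root functions always form a Riesz basis with parentheses, the pairs $\lambda_n^\pm$ being
grouped together \cite{Sh79}. Conditions for removing the parentheses are given in
\cite{ShV,DM12,GT}. For trigonometric polynomials these conditions require two-sided estimates
of superexponentially small quantities. Djakov and Mityagin obtained such estimates by
combinatorial methods for $R,S\leqslant2$, apart from certain exceptional cases \cite{DM11}.
For $v=v_{-R}e^{-iRx}+v_Se^{iSx}$ with $R\ne S$ they proved in \cite{DM13} that there is no basis
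for the periodic problem, and none for the antiperiodic problem if $R$ and $S$ are odd or if
$R=1$, $S\geqslant3$. To our knowledge the other antiperiodic cases with $R+S$ odd have remained
open (see also \cite{DMq}).

We use the complex WKB method, as does the work of Shkalikov and Tumanov \cite{ShT}, in which the eigenvalues are
found from the transitions between canonical domains across a Stokes complex. In our problem
$S$ turning points on one side of the real axis line up, as $\lambda\to+\infty$, into one compound
complex, and $R$ turning points do so on the other side. Each of them contributes a term to an
off-diagonal entry of the monodromy matrix. The new step is the treatment of cancellation between
these terms. We show that their normalized sum is very close to a function of bounded type in a
half-plane. Hence either the sum is almost never exponentially small, or an exact identity holds
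for all $\lambda$. This identity can be continued analytically around the eigenvalues, which
restricts the possible cancellations very strongly.

\begin{Definition}
An index $n$ is called {\it open} if $\lambda_n^+\ne\lambda_n^-$; in this case $P_n^\pm$ denote the
Riesz projections of these simple eigenvalues. It is called {\it closed} if
$\lambda_n^+=\lambda_n^-$ and there are two independent eigenfunctions. A statement (in particular,
an asymptotic formula) holds for {\it almost all} $n$ if it holds after a set of indices of density
zero is removed.
\end{Definition}

\begin{Definition}
A {\it Darboux symmetry of order} $\ell$ is a differential operator
$\mathcal A=d^\ell/dx^\ell+\cdots$ with smooth $2\pi$-periodic coefficients such that
$$
\mathcal A\Bigl(-\frac{d^2}{dx^2}+v(x)\Bigr)=\Bigl(-\frac{d^2}{dx^2}+v(x+\pi)\Bigr)\mathcal A .
$$
\end{Definition}

For instance, if $v=f^2+f'$ and $f(x+\pi)=-f(x)$, one can take $\mathcal A=d/dx-f$ (see \cite{DF}).

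\begin{Theorem}
\label{Th1}
For each of the two problems \eqref{Hill}, \eqref{BC} one of the following holds:
\begin{itemize}
\item[\rm(a)] all sufficiently large indices are closed;
\item[\rm(b)] almost all indices are open.
\end{itemize}
Case {\rm(a)} occurs for at most one of the problems. It occurs for the periodic (antiperiodic)
problem if and only if $v$ has a Darboux symmetry of odd (even) order. In that case $R$ and $S$ are
even, $v_m=0$ for odd $m\notin[-R/2,S/2]$, and at least one of the numbers $-v_{S/2}^2/v_S$,
$-v_{-R/2}^2/v_{-R}$ is the square of a positive integer.
\end{Theorem}

The size of the gaps and of the projections is expressed through the numbers
$$
m_n^+=\Bigl(\frac{e^2|v_S|}{n^2}\Bigr)^{n/S},\qquad
m_n^-=\Bigl(\frac{e^2|v_{-R}|}{n^2}\Bigr)^{n/R}.
$$

\begin{Theorem}
\label{Th2}
There are sets $Z^+,Z^-\subset\ZZ$ with the following properties.
\begin{itemize}
\item[\rm(i)] For almost all $n\notin Z^+\cup Z^-$
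$$
\gamma_n=(m_n^+m_n^-)^{1/2}e^{o(n)},\qquad
\|P_n^\pm\|=\Bigl(\frac{m_n^+}{m_n^-}+\frac{m_n^-}{m_n^+}\Bigr)^{1/2}e^{o(n)}.
$$
\item[\rm(ii)] For almost all $n\in Z^+\setminus Z^-$
$$
\gamma_n=m_n^+m_n^-\,e^{o(n)},\qquad \|P_n^\pm\|=e^{o(n)}/m_n^+ .
$$
The same holds for $Z^-\setminus Z^+$ with $m_n^+$ and $m_n^-$ interchanged.
\item[\rm(iii)] All sufficiently large $n\in Z^+\cap Z^-$ are closed.
\item[\rm(iv)] The sets $Z^\pm$ are unions of residue classes modulo $4$. The set $Z^+$ is empty if
$S$ is odd, and $Z^-$ is empty if $R$ is odd.
\end{itemize}
\end{Theorem}

For real $v$ the projections are orthogonal, so $Z^+=Z^-$. Thus the closed gaps of a real
trigonometric polynomial have density $0$ or $1/2$, and almost all the other gaps have length
$m_n^+e^{o(n)}$. For complex $v$ case (ii) does occur (see Example 2).

\begin{Theorem}
\label{Th3}
Let $R\ne S$, or let $R=S$ and $|v_{-S}|\ne|v_S|$. Then the root functions of the periodic
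(antiperiodic) problem contain a basis of $L_2(0,2\pi)$ if and only if $v$ has a Darboux symmetry of
odd (even) order. If it has one, they contain a Riesz basis. In particular, neither problem has a
basis of root functions if $R$ or $S$ is odd.
\end{Theorem}

Theorems \ref{Th1} and \ref{Th2} also apply when $R=S$ and $|v_{-S}|=|v_S|$. In that case, however,
(i) gives only $\|P_n^\pm\|=e^{o(n)}$, and we do not decide the basis problem in general.

\bigskip
We turn to the proofs and first fix the notation. Put $t=ix$, $\lambda=k^2$ and
$V(t)=\sum v_me^{mt}$, so that the equation becomes
\begin{equation}
\label{Eq}
y''(t)=Q(t)y(t),\qquad Q=k^2-V .
\end{equation}
Solutions are identified with their Cauchy data at $t=0$, and $W(y,u)=yu'-y'u$. The monodromy
operator is $(My)(t)=y(t+2\pi i)$; we have $\det M=1$ and put $\Delta=\tr M$. Whenever an index $n$
is considered, $\eps=(-1)^n$ and $U_n=\{|k-n/2|<1/8\}$.

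The following facts are standard \cite[Ch.~1]{Marchenko}. Let $y_1,y_2$ be the solutions with Cauchy
data $(1,0)$, $(0,1)$ at a point $t\in i\RR$. Then, uniformly in $t$ and in $|x|\leqslant2\pi$,
\begin{equation}
\label{Std}
y_1(t+ix)=\cos kx+O\Bigl(\frac{e^{|x\im k|}}{|k|}\Bigr),\quad
ky_2(t+ix)=i\sin kx+O\Bigl(\frac{e^{|x\im k|}}{|k|}\Bigr),
\end{equation}
and these formulas may be differentiated in $x$. Hence
$\Delta=2\cos2\pi k+O(|k|^{-1}e^{2\pi|\im k|})$. The eigenvalues are the zeros of $\Delta\mp2$ as a
function of $\lambda$, with the same multiplicities. For large $n$ the disc $U_n$ contains exactly two
zeros $k_n^\pm=n/2+o(1)$ of $\Delta-2\eps$, we have $\lambda_n^\pm=(k_n^\pm)^2$, and
\begin{equation}
\label{Factor}
|\Delta-2\eps|\asymp|k-k_n^+|\,|k-k_n^-|,\qquad k\in U_n .
\end{equation}
The index $n$ is closed exactly when $M=\eps I$ at $k_n^\pm$.

Let $k_0$ be large and let $\Omega$ be the connected set
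$\{|k|\geqslant k_0,\ {\rm dist}(k,\frac12\ZZ)\geqslant1/8\}$. There the equation
$2\cos2\pi\nu=\Delta$ has a unique solution $\nu=k+O(k^{-1})$, which is holomorphic and odd in $k$.
Put $\rho=e^{2\pi i\nu}$, and let $\phi_\pm$ be the Floquet solutions, $M\phi_\pm=\rho^{\pm1}\phi_\pm$.
By \eqref{Std},
\begin{equation}
\label{Floq}
\frac{\phi_\pm'(t)}{\phi_\pm(t)}=\frac{\rho^{\pm1}-y_1(t+2\pi i)}{y_2(t+2\pi i)}=\pm k+O(1),
\qquad t\in i\RR,\ k\in\Omega .
\end{equation}
When $\nu$ is continued into $U_n$, the function $\mu=\nu-n/2$ satisfies $2\cos2\pi\mu=\eps\Delta$ and
$|\mu|<1/4$. So $\mu^2$ is holomorphic in $U_n$, and its zeros are $k_n^\pm$.

As a function of $\lambda$, the exponent $\nu$ can be continued along every path avoiding the
eigenvalues. Since $-\nu$ is one of its branches, the set of all branches has the form
\begin{equation}
\label{Branch}
\pm\nu+m,\qquad m\in g\ZZ,
\end{equation}
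with an integer $g\geqslant0$. A circuit around a simple eigenvalue $\lambda_n^\pm$ changes $\nu$ into
$n-\nu$. Therefore {\it every large open index belongs to $g\ZZ$}.

We use the WKB estimate in the form given in \cite[Ch.~6, Theorem 11.1]{Olver}. Suppose that $f\ne0$ and
$\re\int\sqrt f\,dt$ increases along a path going to infinity. Then on this path the equation
$y''=(f+f_1)y$ has a solution
\begin{equation}
\label{WKB}
y=f^{-1/4}e^{-\int\sqrt f\,dt}(1+u),\qquad |u|,\ |f^{-1/2}u'|\leqslant e^{\mathcal V}-1,
\end{equation}
provided that $\mathcal V(t)=\int_t^\infty|f^{-1/4}(f^{-1/4})''-f_1f^{-1/2}|\,|dt|$ is finite.

Choose $t_0$ with $-v_Se^{St_0}=1$ and put $t_j=t_0+2\pi ij/S$, $j\in\ZZ$. On the ray $t=t_j+s$,
$s\to+\infty$, we have $-V=e^{Ss}(1+O(e^{-s}))$. For large $\re t$ put
$\omega=\sqrt{-V}\sim e^{S(t-t_0)/2}$, and fix a branch of $\omega^{1/2}$ and a primitive $\Phi$ of
$\omega$. Taking $f=-V$, $f_1=\lambda$ gives the usual subdominant solutions (cf. \cite{Sibuya})
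\begin{equation}
\label{Sub}
\psi_j=\omega^{-1/2}e^{-(-1)^j\Phi}(1+o(1)),\qquad \re t\to+\infty,\quad |\im(t-t_j)|\leqslant2\pi/S .
\end{equation}
They are entire in $\lambda$, and \eqref{Sub} may be differentiated. Consequently
\begin{equation}
\label{Wr}
W(\psi_j,\psi_{j+1})=2(-1)^j,\qquad M^{-1}\psi_j=c_j\psi_{j+S},
\end{equation}
where the $c_j\ne0$ do not depend on $\lambda$. Only finitely many $j$ will be needed. Let
$\Sigma=\{|\arg k|\leqslant\pi/8,\ |k|\geqslant k_0\}$ and $\kappa=1/(R+S)$.

\begin{Lemma}
\label{L1}
The Wronskians $W(\psi_l,\psi_j)$ are entire functions of exponential type in $k$. For $k\in\Sigma$ we
have $\psi_j'/\psi_j=-k+O(1)$ at the points $t=0$ and $t=2\pi i$, and
\begin{gather*}
\psi_j(2\pi i)=e^{-2\pi ik}\psi_j(0)\bigl(1+O(k^{-1})\bigr),\\
\psi_j(0)=\exp\Bigl\{kt_j+\frac{2k}{S}\log\frac{2k}{e}+O(|k|^{1-\kappa})\Bigr\}.
\end{gather*}
\end{Lemma}

\begin{proof}
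Let $k$ be any large complex number. At the point $t_j+\frac2S\log|k|$ both $\Phi$ and the integral
$\mathcal V$ for $f=-V$, $f_1=\lambda$ are $O(|k|)$. So the Cauchy data of $\psi_j$ at this point are at
most $e^{O(|k|)}$. On the vertical segment joining two such points $Q=O(|k|^2)$, and Gronwall's
inequality gives the first assertion.

Now let $k\in\Sigma$ and $t_*\in\{0,2\pi i\}$. Join $t_*$ to $t_j+T$ by a segment and continue along the
ray $t_j+s$, $s\geqslant T$. The constant $T$ is taken so large that the segment makes an angle less than
$\pi/8$ with the positive real direction and $|Ve^{-Ss}+1|<1/10$ on the ray. On the segment $Q=k^2+O(1)$.
On the ray $|\arg Q|\leqslant\pi/4$, $|Q|\asymp|k|^2+e^{Ss}$ and $Q',Q''=O(e^{Ss})$. Hence \eqref{WKB} applies
with $f=Q$, $f_1=0$ and $\mathcal V=O(|k|^{-1})$. The resulting solution decays along the ray and is therefore
proportional to $\psi_j$. This gives the logarithmic derivative. Comparison with \eqref{Sub} gives
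\begin{gather*}
\psi_j(t_*)={\rm const}\cdot k^{-1/2}e^{k(t_j+T-t_*)+I_j}\bigl(1+O(k^{-1})\bigr),\\
I_j=\int_T^\infty\Bigl(\sqrt{k^2-V(t_j+s)}-\sqrt{-V(t_j+s)}\Bigr)ds,
\end{gather*}
where the roots have positive real parts and the nonzero constant depends neither on $k$ nor on $t_*$.
Replacing $-V$ by $e^{Ss}$ changes the integrand by at most a constant times
$$
|k|e^{-s}\frac{\tau}{(1+\tau)^2}\leqslant|k|e^{-s}\tau^{1/S}=|k|^{1-1/S}e^{-s/2},
\qquad \tau=e^{Ss/2}/|k| .
$$
After this replacement the integral is elementary and equals $\frac{2k}S\log\frac{2k}e-kT+O(1)$.
\end{proof}

Put $\psi=\psi_0/\psi_0(0)$. The same construction for the reflected potential $V(-t)$, followed by the
substitution $t\to-t$, gives a solution $\chi$ of \eqref{Eq} with $\chi(0)=1$, $\chi'(0)=k+O(1)$. For
$k\in\Sigma$ the solutions $\chi,\psi$ form a basis, and we write
$$
M\chi=A\chi+C\psi,\qquad M\psi=B\chi+D\psi,\qquad \psi_j=\eta_j(z_j\chi+\psi).
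$$
The reflection interchanges $\chi$ with $\psi$ and $M$ with $M^{-1}$. It therefore preserves $A$ and $D$ and
interchanges $B$ with $-C$, so that every statement about $B$ has a counterpart for $C$.

By Lemma \ref{L1}, $\eta_j=W(\chi,\psi_j)/W(\chi,\psi)=\psi_j(0)(1+O(k^{-1}))$ and
\begin{equation}
\label{Dj}
D_j:=\frac{W(\chi,M\psi_j)}{W(\chi,\psi_j)}=e^{-2\pi ik}\bigl(1+O(k^{-1})\bigr),\qquad D_0=D .
\end{equation}
Furthermore,
\begin{equation}
\label{Wij}
W(\psi_l,\psi_j)=\eta_l\eta_j(z_l-z_j)W(\chi,\psi).
\end{equation}
Together with \eqref{Wr} this gives, for $k\in\Sigma$,
\begin{equation}
\label{Xj}
X_j:=z_{j+1}-z_j=\exp\Bigl\{-k(t_j+t_{j+1})-\frac{4k}S\log\frac{2k}e+O(|k|^{1-\kappa})\Bigr\}.
\end{equation}
The number $X_j$ describes the transition past the turning point lying between the $j$-th and the
$(j+1)$-th rays. Since $z_0=0$ and $\psi_S$ is proportional to $M^{-1}\psi=-B\chi+A\psi$, we have
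\begin{equation}
\label{Bsum}
B=-A\,(X_0+\dots+X_{S-1}).
\end{equation}
In a horizontal strip $A=\Delta-D$ is bounded. Hence, for bounded $k-n/2$,
\begin{equation}
\label{Upper}
|X_j|=m_n^+e^{o(n)},\qquad |B|\leqslant m_n^+e^{o(n)},\qquad |C|\leqslant m_n^-e^{o(n)} .
\end{equation}
Finally, the equality $AD-BC=1$ yields
\begin{equation}
\label{Char}
D\,(\Delta-2\eps)=(D-\eps)^2+BC .
\end{equation}

The next lemma is a version of the criteria of \cite{DM12,GT}.

\begin{Lemma}
\label{L2}
For large open $n$ we have $\|P_n^\pm\|\asymp(|B|+|C|)/|k_n^+-k_n^-|$, where $B$ and $C$ are taken at
$k_n^\pm$.
\end{Lemma}

\begin{proof}
Let $y$ be the eigenfunction. Then $\overline y$ is an eigenfunction of the adjoint problem, so
\begin{equation}
\label{Pnorm}
\|P_n^\pm\|=\|y\|^2\Big/\Bigl|\int_0^{2\pi}y^2\,dx\Bigr| .
\end{equation}
The nilpotent operator $M-\eps I$ has the form $u\mapsto c\,W(y,u)y$. Let a dot denote $d/d\lambda$. From
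$\tr(M^{-1}\dot M)=0$ and $M^{-1}=2\eps I-M$ we get
$$
\dot\Delta=\eps\tr\bigl((M-\eps I)\dot M\bigr)=c\,W(My,\dot My)=c\int_0^{2\pi i}y^2\,dt .
$$
By \eqref{Std}, $\chi$ and $\psi$ equal $e^{\pm inx/2}+o(1)$. So the $L_2$ norm on the space of solutions is
uniformly equivalent to the coordinate norm in this basis, and $\|M-\eps I\|\asymp n|c|\,\|y\|^2$. At an
eigenvalue $|A-\eps|=|D-\eps|=|BC|^{1/2}$, whence $\|M-\eps I\|\asymp|B|+|C|$. It remains to note that
$n|\dot\Delta|\asymp|k_n^+-k_n^-|$ by \eqref{Factor}.
\end{proof}

Our next aim is to find out when the sum \eqref{Bsum} cancels. For $r\in\ZZ$ put
$$
\xi_j=\frac{W(\phi_-,\psi_j)}{W(\phi_+,\psi_j)},\qquad \theta_r=e^{2\pi i(2\nu-r)/S}.
$$
The denominators do not vanish in $\Omega\cap\Sigma$, by \eqref{Floq} and Lemma \ref{L1}. A change of
normalization of $\phi_\pm$ multiplies all $\xi_j$ by a common factor. By \eqref{Wr},
$\xi_{j+S}=\rho^{-2}\xi_j$.

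\begin{Definition}
We denote by $Z^+$ the set of those $r\in\ZZ$ for which
\begin{equation}
\label{Ident}
\sum_{j=0}^{S-1}\theta_r^{\,j}\xi_j=0\qquad\text{identically in }\Omega .
\end{equation}
The same set for the reflected potential is denoted by $Z^-$.
\end{Definition}

The set $Z^+$ has period $S$. It is not the whole of $\ZZ$: otherwise all $\xi_j$ would vanish, and $\psi_0$,
$\psi_1$ would be proportional. The identity \eqref{Ident} survives analytic continuation. Passing to the
branch $\nu+g$ in \eqref{Branch} preserves the directions of $\phi_\pm$ and changes $\theta_r$ into
$\theta_{r-2g}$. Hence
\begin{equation}
\label{Inv}
Z^++2g=Z^+,\qquad Z^-+2g=Z^- .
\end{equation}

We shall need some classical facts from function theory \cite{Levin,Koosis}. A meromorphic function in a
half-plane is of {\it bounded type} if it is a quotient of bounded holomorphic functions. Such functions form
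a field. If $G\not\equiv0$ is one of them, then $\log|G|$ is integrable over the boundary line with the weight
$(1+x^2)^{-1}$. By Krein's theorem, an entire function $f$ of exponential type with
$\int_\RR\log^+|f(x)|\,(1+x^2)^{-1}dx<\infty$ is of bounded type in the upper half-plane.

\begin{Lemma}
\label{L3}
For almost all $n\notin Z^+$ we have $|B(k_n^\pm)|=m_n^+e^{o(n)}$. For almost all $n\notin Z^-$ we have
$|C(k_n^\pm)|=m_n^-e^{o(n)}$.
\end{Lemma}

\begin{proof}
It suffices to fix $r\notin Z^+$ and to consider $n\equiv r\pmod S$. Put
$$
Y_j=\frac{W(\psi_j,\psi_{j+1})}{W(\phi_+,\psi_j)\,W(\phi_+,\psi_{j+1})},\qquad
G=\sum_{j=0}^{S-1}\theta_r^{\,j}\,\frac{Y_j}{Y_0}.
$$
We have $\xi_{j+1}-\xi_j=W(\phi_+,\phi_-)Y_j$ and
$$
\sum_{j=0}^{S-1}\theta_r^{\,j}(\xi_{j+1}-\xi_j)=(\theta_r^{-1}-1)\sum_{j=0}^{S-1}\theta_r^{\,j}\xi_j .
$$
Therefore $G\not\equiv0$.

The function $G$ is of bounded type in the half-plane $\im k>k_0$. Indeed, by \eqref{Wij}, \eqref{Xj} and
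Lemma \ref{L1}, each $W(\psi_l,\psi_j)$ is an even function of exponential type which is at most
$\exp O(|k|^{1-\kappa})$ on the real axis. So it is of bounded type. The functions $\rho$ and $\theta_r$ are
bounded in the half-plane. The quotients $Y_j/Y_0$ do not depend on the normalization of $\phi_+$, and we may take
$$
\phi_+=(M-\rho^{-1})\psi_l=c_{l-S}^{-1}\psi_{l-S}-\rho^{-1}\psi_l ,
$$
which is not identically zero for $l=0$ or for $l=1$. Thus $G$ is a rational expression in functions of bounded
type, and
\begin{equation}
\label{LogInt}
\int_{1}^\infty\bigl|\log|G(x+ik_0)|\bigr|\,\frac{dx}{x^2}<\infty .
\end{equation}

The function $\nu$ branches near the real axis, so we replace $G$ by a function holomorphic in $\Sigma$. Using
\eqref{Dj}, write $D=e^{-2\pi i\tilde\nu}$ with $\tilde\nu=k+O(k^{-1})$, and put
$$
F=\sum_{j=0}^{S-1}e^{2\pi i(2\tilde\nu-r)j/S}\,\frac{X_j}{X_0}.
$$
By \eqref{Xj}, every term of this sum is $\exp O(|k|^{1-\kappa})$ in $\Sigma$. Let $k=x+ik_0$, $x\to+\infty$. Then
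$B$, $C$ and $z_j$ are $O(e^{-2x})$ by \eqref{Upper}, while $|\rho-D|\asymp1$. The equality
$(\rho-D)(\rho^{-1}-D)=-BC$ gives $\nu-\tilde\nu=O(e^{-2x})$. Next, $\phi_+$ is proportional to $\chi+\sigma\psi$
with $\sigma=C/(\rho-D)$, so $Y_j$ equals $X_j(1-\sigma z_j)^{-1}(1-\sigma z_{j+1})^{-1}$ up to a factor
independent of $j$. Hence $F-G=O(e^{-x})$. By \eqref{LogInt}, for every large $N$ there is a point $\zeta_0$ with
$$
\im\zeta_0=k_0,\qquad N\leqslant\re\zeta_0\leqslant1.01N,\qquad \log|F(\zeta_0)|\geqslant-o(N).
$$

The disc $|k-\zeta_0|\leqslant0.16N$ lies in $\Sigma$, and $\log|F|\leqslant o(N)$ there. By Jensen's formula, $F$
has $q=o(N)$ zeros $\zeta_1,\dots,\zeta_q$ in the concentric disc of radius $0.08N$. Write
$$
F(k)=\Psi(k)\prod_{l=1}^q\frac{k-\zeta_l}{N}.
$$
The maximum principle in the larger disc gives $\log|\Psi|\leqslant o(N)$. Also
$|\Psi(\zeta_0)|\geqslant|F(\zeta_0)|$. By Harnack's inequality, $\log|\Psi|=o(N)$ for $|k-\zeta_0|\leqslant0.04N$.

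Consider the indices with $N\leqslant n/2\leqslant1.01N$, and discard the $O(q)$ indices for which some $\zeta_l$
lies within distance $1$ of $n/2$. Summing over the remaining ones, we get
$$
\sum_n\sum_{l=1}^q\log\frac{2N}{|n/2-\zeta_l|}=O(qN)=o(N^2).
$$
So the inner sum is $o(N)$ for all but $o(N)$ values of $n$. We conclude that $\log|F|=o(n)$ uniformly in $U_n$ for
almost all $n$.

At $k=k_n^\pm$ we have $D-\eps=O(e^{-n})$ by \eqref{Upper} and \eqref{Char}. Hence $2\tilde\nu-n=O(e^{-n})$ and
$A=\eps+o(1)$. For $n\equiv r\pmod S$ formula \eqref{Bsum} now gives $B=-AX_0\bigl(F+O(e^{-n/2})\bigr)$, and the
lemma follows.
\end{proof}

\begin{Lemma}
\label{L4}
Let $n\in Z^+$ be large, and suppose that $M\ne\eps I$ at a point $k_*\in\{k_n^+,k_n^-\}$. Then $n$ is open, and the
eigenfunction at $k_*$ is proportional to $\psi_0$ or to $\psi_1$.
\end{Lemma}

\begin{proof}
Let $y$ be the eigenfunction at $k_*$, which is unique up to a factor. Let $J$ be the set of those
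$j\in\{0,\dots,S-1\}$ for which $\psi_j$ is proportional to $y$ at $k_*$. By \eqref{Wr}, $J$ contains no two
cyclically consecutive indices, so $|J|\leqslant S/2$.

Continue \eqref{Ident} with $r=n$ into $U_n$, and let $k\to k_*$ along a path on which the denominators do not
vanish. Then $\theta_n\to1$. Take $\phi_\pm=(M-\rho^{\mp1})u$, where $u$ is not proportional to $y$ at $k_*$. Both
$\phi_+$ and $\phi_-$ tend to the same nonzero multiple of $y$, so $\xi_j\to1$ for $j\notin J$. Hence $J$ is not
empty.

By Lemma \ref{L1}, $\chi$ is not proportional to any $\psi_j$, so we can take $u=\chi$. Since
$W(M\chi,\psi_j)=(\Delta-D_j)W(\chi,\psi_j)$, this choice gives
$$
\xi_j=\frac{\rho^{-1}-D_j}{\rho-D_j},\qquad\text{and}\quad D_j(k_*)=\eps\ \text{ for } j\in J .
$$

Suppose that $k_n^+=k_n^-$. Then $\nu$ is holomorphic in $U_n$, and $\nu-k=O(n^{-1})$ there by the maximum principle.
By \eqref{Dj} and Cauchy's estimates, the $k$-derivatives of $\rho^{-1}$ and of $D_j$ at $k_*$ both equal
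$-2\pi i\eps+o(1)$, and that of $\rho$ equals $2\pi i\eps+o(1)$. So for $j\in J$ the limit of $\xi_j$ is $o(1)$ as
$n\to\infty$. Then \eqref{Ident} gives $S-|J|+o(1)=0$, which is impossible. Thus $n$ is open.

It follows that $\rho^{\pm1}-\eps\sim\pm c\,(k-k_*)^{1/2}$ with $c\ne0$, while $D_j-\eps=O(k-k_*)$ for $j\in J$. Hence
$\xi_j\to-1$ for $j\in J$, and \eqref{Ident} gives $|J|=S/2$. So $J$ consists of all even or of all odd indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}, {\rm(i)--(iii)}]
(i) We take those $n$ for which both formulas of Lemma \ref{L3} hold. By \eqref{Char},
$|D-\eps|=(m_n^+m_n^-)^{1/2}e^{o(n)}$ at $k_n^\pm$. Differentiating \eqref{Char} at these points, we get
$$
D\,\partial_k\Delta=2(D-\eps)\,\partial_kD+\partial_k(BC).
$$
Here $|\partial_kD|\asymp1$, and $|\partial_k(BC)|\leqslant m_n^+m_n^-e^{o(n)}$ by \eqref{Upper} and Cauchy's estimates.
In view of \eqref{Factor}, $|k_n^+-k_n^-|\asymp|\partial_k\Delta|=(m_n^+m_n^-)^{1/2}e^{o(n)}$. The formula for the
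projections follows from Lemma \ref{L2}.

(ii) For almost all $n\in Z^+\setminus Z^-$ we have $|C(k_n^\pm)|=m_n^-e^{o(n)}\ne0$, so Lemma \ref{L4} applies at both
points. By \eqref{Dj} and Rouch\'e's theorem, each of the equations $D_0=\eps$, $D_1=\eps$ has exactly one root in $U_n$.
Hence one of the two eigenfunctions is $\psi$, and the other is $X_0\chi+\psi$. At the first eigenvalue $D=\eps$, and at
the second $D=\eps-CX_0$. Since $\partial_kD=-2\pi i\eps+o(1)$ between these points,
$$
|k_n^+-k_n^-|\asymp|CX_0|=m_n^+m_n^-e^{o(n)} .
$$
At both points $|B|=|D-\eps|^2/|C|\leqslant|C||X_0|^2$. It remains to apply Lemma \ref{L2}.

(iii) Suppose that $M\ne\eps I$ at one of the points $k_n^\pm$. By Lemmas \ref{L4} and \ref{L1} the logarithmic
derivative of the eigenfunction at $t=0$ is $-k+O(1)$. The same lemmas for the reflected potential show that it is
$k+O(1)$. This is a contradiction.
\end{proof}

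To prove Theorem \ref{Th1} we need an algebraic statement. By an {\it intertwiner for the shift} $h$ we mean a
$2\times2$ matrix $K(t,\lambda)$, polynomial in $\lambda$, entire and $2\pi i$-periodic in $t$, with
$\det K\not\equiv0$, which maps the vector $(y(t),y'(t))$ of every solution of \eqref{Eq} to the corresponding vector of
a solution with the potential $V(t-h)$.

\begin{Lemma}
\label{L5}
Suppose that there is an intertwiner for the shift $h$, and that
$\delta(t)=V(t)-V(t-h)=\sum\delta_me^{mt}$ is not identically zero. Then $\delta_m=0$ for $m\notin[-R/2,S/2]$. Moreover,
for some integer $\alpha>0$ either $\delta_{S/2}^2=-4\alpha^2v_S$ or $\delta_{-R/2}^2=-4\alpha^2v_{-R}$ (coefficients
with non-integer indices are zero).
\end{Lemma}

\begin{proof}
Let $(a,b)$ be the first row of $K$. Substituting $ay+by'$ into the shifted equation, we obtain
\begin{equation}
\label{ab}
2a'+b''=\delta b,\qquad a''+2Qb'+Q'b=\delta a .
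\end{equation}
Write $a=\sum a_l\lambda^l$, $b=\sum b_l\lambda^l$. Then
$$
2a_l'=\delta b_l-b_l'',\qquad 2b_{l-1}'=\delta a_l-a_l''+2Vb_l'+V'b_l .
$$
By descending induction and periodicity, all $a_l$ and $b_l$ are Laurent polynomials in $e^t$. We have $b\not\equiv0$,
since otherwise \eqref{ab} would give $a\equiv0$ as well.

Let $\alpha$ and $\beta$ be the highest powers of $e^t$ in $a$ and $b$ (with $\alpha=-\infty$ if $a\equiv0$). Let
$\beta_0$ be the larger of $0$ and the highest power in $\delta$. If $\beta_0>0$, the two equations \eqref{ab} give
$\beta_0+\beta\leqslant\alpha$ and $\beta_0+\alpha\leqslant\beta+S$. So $\beta_0\leqslant S/2$ in any case. The
substitution $t\to-t$ gives the bound for the lowest power in $\delta$.

By the same symmetry we may assume that $\beta\geqslant0$. Let $a_*$ and $b_*$ be the leading coefficients of $a$ and $b$
as Laurent polynomials. The leading term of $2Qb'+Q'b$ is $-(2\beta+S)v_Sb_*e^{(\beta+S)t}$. The second equation therefore
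gives $\beta+S\leqslant\alpha+\beta_0$. In particular $\alpha>0$, and the first equation gives
$\alpha\leqslant\beta+\beta_0$. Thus $\beta_0=S/2$ and $\alpha=\beta+S/2$. Comparing leading coefficients, we get
$2\alpha a_*=\delta_{S/2}b_*$ and $-2\alpha v_Sb_*=\delta_{S/2}a_*$, whence $\delta_{S/2}^2=-4\alpha^2v_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} and of Theorem \ref{Th2}, {\rm(iv)}]
Put $\mathcal N=\ZZ\setminus(Z^+\cap Z^-)$. This set is nonempty and has period $RS$. By what has been proved, almost all
$n\in\mathcal N$ are open and all large $n\notin\mathcal N$ are closed. Every residue class modulo $RS$ in $\mathcal N$
has two consecutive large members which are open, and hence divisible by $g$. So $g\geqslant1$ and
$\mathcal N\subset g\ZZ$. By \eqref{Inv}, $\mathcal N$ is one of the sets $g\ZZ$, $2g\ZZ$, $g+2g\ZZ$. In other words,
$$
\mathcal N=\{n\in\ZZ:\ e^{2\pi in/d}=\varsigma\},\qquad (d,\varsigma)=(g,1),\ (2g,1)\ \text{ or }\ (2g,-1).
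$$

We claim that $d\leqslant2$. As in the inverse theorems of Borg and Hochstadt \cite{Borg,Hochstadt}, we use the closed gaps
to extract a root of the monodromy. Let $\Pi_\pm=\pm(M-\rho^{\mp1})/(\rho-\rho^{-1})$ be the projections onto $\phi_\pm$,
and put
$$
E=e^{2\pi i\nu/d}\,\Pi_++\varsigma e^{-2\pi i\nu/d}\,\Pi_- .
$$
Since $d$ divides $2g$, a change of the branch \eqref{Branch} can alter only the sign of $E$. If $n\notin\mathcal N$ is
large, then $n$ is closed. In this case $\nu$ is holomorphic in $U_n$, and $\rho-\rho^{-1}$ has one simple zero there, at
which $M-\rho^{\mp1}=0$. So $E$ is holomorphic in $U_n$. If $n\in\mathcal N$ is large, then in $U_n$
$$
E=e^{\pi in/d}\,\frac{\sin(2\pi\mu/d)\,\eps M+\sin\bigl(2\pi\mu(1-1/d)\bigr)I}{\sin2\pi\mu}.
$$
This is a holomorphic function of $\mu^2$ and $M$, so $E$ is again holomorphic in $U_n$. Thus $E$ has finitely many singular
points in the $\lambda$-plane, with at most power growth at each of them. Hence $p^{1/2}E$ is entire for some polynomial
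$p(\lambda)\not\equiv0$.

Put $h=2\pi i/d$. For a solution $y$ of \eqref{Eq}, the function $\tilde y(t)=p^{1/2}(Ey)(t-h)$ solves the equation with the
potential $V(t-h)$. Let $K(t,\lambda)$ be the matrix taking $(y(t),y'(t))$ to $(\tilde y(t),\tilde y'(t))$. It is entire, its
determinant is $\varsigma p$, and it is periodic because $E$ commutes with $M$. For $t\in i\RR$ and $k\in\Omega$, formula
\eqref{Floq} gives
$$
e^{\pm\nu h}\phi_\pm(t-h)/\phi_\pm(t)=O(1).
$$
Applying $K$ to $y=\phi_\pm$ and using \eqref{Floq} again, we see that $K$ is bounded by a fixed power of $|k|$ on the large
circles $|k|=l/2+1/4$, $l\in\ZZ$. So $K$ is a polynomial in $\lambda$ for $t\in i\RR$, and by analyticity for all $t$. Thus $K$
is an intertwiner for the shift $h$, and $K(t-h,\lambda)K(t,\lambda)$ is one for the shift $2h$.

Suppose that $d\geqslant3$. Then neither $h$ nor $2h$ is a period of $V$. Lemma \ref{L5} for the shift $h$ gives
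$e^{Sh}=e^{Rh}=1$. But then, for the shift $2h$,
$$
\delta_{S/2}=v_{S/2}(1-e^{-Sh})=0,\qquad \delta_{-R/2}=v_{-R/2}(1-e^{Rh})=0 ,
$$
contrary to the same lemma. So $d\leqslant2$, and $\mathcal N$ is the set of all integers, of all even integers, or of all odd
integers. This proves the alternative in Theorem \ref{Th1} and shows that (a) occurs for at most one problem. Since
$g\leqslant2$, the sets $Z^\pm$ have period $4$ by \eqref{Inv}. If $S$ is odd, the proper subset $Z^+$ of $\ZZ$ has the coprime
periods $4$ and $S$, and so is empty. The same applies to $Z^-$, which proves (iv).

Suppose that (a) occurs. Then $d=2$, $h=\pi i$ and $\delta=2\sum_{m\ \rm odd}v_me^{mt}\not\equiv0$. Lemma \ref{L5} gives the stated
restrictions on $R$, $S$ and the coefficients. With $L=d^2/dt^2+V$, consider the nonzero operator
$\sum_l(a_l+b_l\,d/dt)L^l$, where $a_l,b_l$ come from the first row of $K$. It intertwines $L$ with the shifted operator, since the
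intertwining relation holds on all solutions of \eqref{Eq} for all $\lambda$. This relation forces the leading coefficient to be
constant, and we obtain a Darboux symmetry.

Conversely, let $\mathcal A$ be a Darboux symmetry of order $\ell$. The map $y\mapsto(\mathcal Ay)(x+\pi)$ acts on the solutions of
\eqref{Hill} and commutes with $M$. By \eqref{Std}, its matrix in the basis $\chi,\psi$ at $k=k_n^\pm$ is
$$
(ik)^\ell\Bigl({\rm diag}\bigl(i^n,(-1)^\ell i^{-n}\bigr)+o(1)\Bigr).
$$
If $n+\ell$ is odd and $n$ is large, this matrix has distinct eigenvalues. Then $M$ is diagonalizable, and so $M=\eps I$. Hence a
symmetry of odd order closes all large even indices, and a symmetry of even order closes all large odd ones. Since (a) occurs for at
most one problem, the symmetry constructed above has the required parity of order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
If there is a symmetry of the indicated parity, then (a) holds. The root subspaces then form a Riesz basis of subspaces \cite{Sh79}.
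Choosing an orthonormal basis in each of them, we get a Riesz basis of root functions.

Otherwise (b) holds. Under the hypothesis of the theorem, $|\log(m_n^+/m_n^-)|\geqslant cn$ for some $c>0$ and all large $n$. By
Theorem \ref{Th2}, the norms $\|P_n^\pm\|$ are unbounded. On the other hand, in a basis consisting of root functions the Riesz
projection of a simple eigenvalue is one of the coordinate projections, and these are uniformly bounded.
\end{proof}

\bigskip
{\Large\bf\noindent Examples}
\bigskip

We apply the theorems to the two families studied by Djakov and Mityagin.

\medskip
{\bf Example 1.} (cf. \cite{DM13}). {\it Two exponential terms.}
$$
v(x)=v_{-R}e^{-iRx}+v_Se^{iSx},\qquad R\ne S,\quad v_{-R}\,v_S\ne0 .
$$
If $R$ and $S$ are coprime, one of them is odd, and by Theorem \ref{Th3} neither problem has a basis of root functions.

In general, let $q=\gcd(R,S)$ and write $v(x)=q^2\tilde v(qx)$. The monodromy $M$ is the $q$-th power of the monodromy over the least
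period. A simple eigenvalue of index $n$ for $\tilde v$ therefore gives a simple eigenvalue of index $qn$ for $v$, and by \eqref{Pnorm}
its projection has the same norm. This excludes a basis for the periodic problem, and for the antiperiodic one if $q$ is odd. If $q$ is
even, then $M$ is the square of a matrix with determinant $1$, so $M=-I$ at every antiperiodic eigenvalue. We arrive at the complete
answer:

\smallskip\noindent
{\it the root functions contain a basis if and only if the boundary conditions are antiperiodic and both $R$ and $S$ are even.}

\medskip
{\bf Example 2.} (cf. \cite{DM11}). {\it Potentials with $S=2$.}

Here the set $Z^+$ can be found explicitly. With $\eps=(-1)^r$, the identity \eqref{Ident} reads $\xi_1=-\eps\rho^{-1}\xi_0$. For
$u=(M^{-1}-\eps)\psi_0$ we have
$$
\frac{W(\phi_-,u)}{W(\phi_+,u)}=\frac{\rho^{-1}-\eps}{\rho-\eps}\,\xi_0=-\eps\rho^{-1}\xi_0 .
$$
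So $r\in Z^+$ exactly when $W(\psi_1,u)\equiv0$. By \eqref{Wr}, $W(\psi_1,u)=2(\eps-c_0)$. Further,
$\omega=e^{t-t_0}+w_+/2+O(e^{-t})$ with $w_+^2=-v_1^2/v_2$, and \eqref{Sub} gives $c_0=-e^{\pi iw_+}$. Thus
$$
Z^+=\{r\in\ZZ:\ r+w_+\ \text{is an odd integer}\}.
$$

If also $R=2$, the set $Z^-$ is given by the same formula with $w_-^2=-v_{-1}^2/v_{-2}$. The integer values of $w_\pm$ are the ones
excluded in \cite{DM11}. Case (a) occurs for one of the problems exactly when $w_+$ and $w_-$ are integers of the same parity. For the
indices of a parity belonging to only one of the sets $Z^\pm$, the corresponding problem has no basis of root functions, even if
$|v_{-2}|=|v_2|$.

Finally, let $v=v_{-1}e^{-ix}+v_2e^{2ix}$. Then $Z^-$ is empty and $Z^+$ is the set of odd integers. By Theorem \ref{Th2}, for almost all $n$
$$
\gamma_n=\Bigl(\frac{e^3|v_{-1}|\,|v_2|^{1/2}}{n^3}\Bigr)^{n/2}e^{o(n)}\quad(n\text{ even}),\qquad
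\gamma_n=\Bigl(\frac{e^3|v_{-1}|\,|v_2|^{1/2}}{n^3}\Bigr)^{n}e^{o(n)}\quad(n\text{ odd}).
$$
Thus in the antiperiodic problem the contributions of the two turning points cancel to all orders. The eigenvalues remain simple, but the
distance between them is, on the logarithmic scale, the square of the usual one.

\end{document}
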